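\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\textnormal{Mult-MSSC}}
\newcommand{\dkt}{\mathrm{d}_{\mathrm{KT}}}
\newcommand{\dfr}{\mathrm{d}_{\mathrm{FR}}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Short Proofs for the Approximability of\\ Multistage Min-Sum Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Multistage Min-Sum Set Cover ($\MM$), a list of $n$ elements is reordered over time to serve a known sequence of set requests. Each swap of neighbors costs one, and each request costs the position of its earliest element. Fotakis, Kostopanagiotis, Nakos, Piliouras and Skoulakis (ICALP 2021) gave a randomized $O(\log^2 n)$-approximation, and a deterministic $O(r^2)$-approximation for requests of size at most $r$.

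We prove both guarantees, for the same two algorithms, in about half a page each. The first follows by counting inversions directly. The second follows from one potential function that is linear in the fractional solution. We also give a short reduction from Set Cover showing that both ratios are optimal up to constant factors, as those authors conjectured.
\end{abstract}

\section{Introduction}

An instance of \emph{Multistage Min-Sum Set Cover} ($\MM$) consists of a set $U$ of $n$ elements, a permutation $\pi^0$ of $U$, and requests $R_1,\ldots,R_T\subseteq U$. In round $t$ we pick a permutation $\pi^t$. We pay for the adjacent swaps that turn $\pi^{t-1}$ into $\pi^t$, and for the position of the earliest element of $R_t$ in $\pi^t$. With singleton requests this is a form of offline List Update~\cite{ST85}. The main result of Fotakis et al.~\cite{FKNPS21} is that the problem can be approximated in polynomial time within $O(\log^2 n)$ by a randomized algorithm, and within $O(r^2)$ by a deterministic one when all requests have at most $r$ elements.

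\paragraph{Motivation.}
The problem models a ranking that is shown to successive users, each of whom scrolls to the first item she likes. The two algorithms of~\cite{FKNPS21} take only a few lines to state, and both round the same linear program. Their analyses are much longer. The randomized one interpolates between two fractional solutions by a chain of matrices, each differing from the next in two entries. The deterministic one introduces a second linear program and shows, through a paging algorithm, that it has a $1/r$-integral optimum. It then develops a Kendall tau distance for $1/r$-integral matrices. Our aim is to show that none of these constructions is needed.

\paragraph{Contribution and Techniques.}
We reprove both guarantees from first principles (Theorems~\ref{t:rand} and~\ref{t:greedy}). The algorithms and the linear program are those of~\cite{FKNPS21}, and only the analysis is ours. We work throughout with the \emph{prefix mass} $A(e,k)$, the fraction of element $e$ that a fractional permutation $A$ puts in the first $k$ positions. The fractional moving cost is the $\ell_1$ distance between prefix masses.

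The randomized algorithm sorts the elements by random indices. We charge each inversion to the element whose index changed more. The other element must then have an index in the interval that the first one crossed. Since different elements have independent indices, the expected number of inversions is bounded by the product of two simple estimates, each contributing a factor $\log n$.

The deterministic algorithm moves one element to the front in each round. We compare position $j$ of its list with position $\lfloor j/2r\rfloor$ of the fractional solution. Moving an element from position $p$ to the front releases about $p/r$ units of potential, while the elements it passes gain at most $p/2r$ in total. The difference pays for the move.

The proofs also yield a deterministic $O(\log^2 n)$-approximation (Remark~\ref{r:derand}). Separately, we strengthen the $\Omega(\log n)$ and $\Omega(r)$ hardness bounds of~\cite{FKNPS21} to $\Omega(\log^2 n)$ and $\Omega(r^2)$ (Theorem~\ref{t:hardness}). This was conjectured there, and we are not aware of an earlier proof.

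\paragraph{Other Related Work.}
The problem originates in the study of online Min-Sum Set Cover~\cite{FKKSV20}. After~\cite{FKNPS21}, Bienkowski and Mucha~\cite{BM23} gave a randomized online algorithm that is $O(r^2)$-competitive against the dynamic optimum, and Basiak, Bienkowski and Tatarczuk~\cite{BBT23} gave a deterministic one. The latter is the closest alternative proof of the deterministic $O(r^2)$ bound. It achieves more, being online and free of linear programming. Its analysis uses element budgets, dyadic position classes, and two potentials with several case distinctions. We take from these two papers the idea of charging only for elements that lie $\Omega(r)$ times deeper than in the benchmark, few of which can precede any given position. The amortization itself follows the pattern of Sleator and Tarjan~\cite{ST85}. For the $O(\log^2 n)$ bound we know of no proof other than the original.

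Rounding with one random threshold per element was used for Generalized Min-Sum Set Cover by Skutella and Williamson~\cite{SW11}, following~\cite{BGK10}. Our inversion count is in the spirit of the comparison of Kendall tau and footrule distances by Diaconis and Graham~\cite{DG77}. Disjoint copies of a covering instance, which our reduction uses, also appear in the tight hardness result of Feige, Lov\'asz and Tetali~\cite{FLT04} for the static problem.

\section{Preliminaries and Basic Definitions}

We write $\Pos(e,\pi)$ for the position of $e$ in $\pi$, and $\pi(R)=\min_{e\in R}\Pos(e,\pi)$. The element attaining this minimum \emph{covers} $R$. The \emph{Kendall tau distance} $\dkt(\pi,\sigma)$ is the number of pairs that $\pi$ and $\sigma$ order differently. It equals the least number of adjacent swaps turning $\pi$ into $\sigma$, so it is a metric.

\begin{definition}[$\MM$]
Given $\pi^0$ and nonempty sets $R_1,\ldots,R_T\subseteq U$, find permutations $\pi^1,\ldots,\pi^T$ minimizing the \emph{moving cost} $\sum_t\dkt(\pi^{t-1},\pi^t)$ plus the \emph{covering cost} $\sum_t\pi^t(R_t)$. The minimum is denoted by $\OPT$. The instance is \emph{$r$-bounded} if $|R_t|\le r$ for all $t$.
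\end{definition}

Matrices have a row for each element and a column for each position, and we identify a permutation with its $0$-$1$ matrix. For a doubly stochastic matrix $A$ and $0\le k\le n$, let $A(e,k)=\sum_{i\le k}A_{ei}$. This is nondecreasing in $k$, and
\[
A(e,0)=0,\qquad A(e,n)=1,\qquad \sum_{e\in U}A(e,k)=k .
\]

\begin{definition}[Footrule distance]
For doubly stochastic matrices $A$ and $B$, let
\[
\dfr(A,B)=\sum_{e\in U}\sum_{k=1}^n|A(e,k)-B(e,k)| .
\]
\end{definition}

In~\cite{FKNPS21} this distance is defined as the cost of transporting each row of $A$ to the same row of $B$ along the line. The definitions agree: every plan carries at least $|A(e,k)-B(e,k)|$ of row $e$ between positions $k$ and $k+1$, and the order-preserving plan carries exactly that much.

An adjacent swap in a permutation changes two prefix masses, each by one. Hence
\begin{equation}\label{e:frkt}
\dfr(\pi,\sigma)\le 2\,\dkt(\pi,\sigma)\qquad\text{for all permutations }\pi,\sigma .
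\end{equation}

\section{Approximation Algorithms for Multistage Min-Sum Set Cover}

We begin with the lower bound, which explains why the ratios are squares. Nothing later depends on it. We use Set Cover in its Hitting Set form: given nonempty sets $S_1,\ldots,S_m\subseteq V$, find a smallest subset of $V$ that meets all of them.

\begin{theorem}\label{t:hardness}
A $\rho$-approximation for $\MM$ yields a $\sqrt{6\rho}$-approximation for Hitting Set, by a polynomial reduction that preserves the sizes of the sets. Consequently, unless $\mathrm{P}=\mathrm{NP}$:
\begin{itemize}
\item for some constant $c>0$, no polynomial-time algorithm for $\MM$ has ratio $c\ln^2 n$;
\item for fixed $r\ge3$, none has a constant ratio $\rho<(r-1)^2/6$ on $r$-bounded instances.
\end{itemize}
\end{theorem}

\begin{proof}
Let $N=|V|$, and let $H$ be an optimal hitting set, of size $s$. Take $U=V\times[m]$, so that $n=Nm$, and take any $\pi^0$. \emph{Block} $b$ consists of the requests $S_1\times\{b\},\ldots,S_m\times\{b\}$. A \emph{sweep} consists of blocks $1,\ldots,m$. The request sequence consists of $N^2$ sweeps.

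One solution first brings $H\times[m]$ to the first $ms$ positions, at cost at most $n^2$. At the start of each block $b$, it moves $H\times\{b\}$ to the front. A block then costs at most $s\cdot ms+m\cdot s\le 2ms^2$. There are $N^2m$ blocks, so $\OPT\le3n^2s^2$.

Now take any solution, of cost $C$, and a sweep in which it pays at most $C/N^2$. Let $\sigma$ be its permutation just before this sweep, and let $W$ be the set of elements that cover a request during the sweep. Each adjacent swap advances exactly one element, by one position. If $e\in W$ covers a request at position $i$, then at least $\Pos(e,\sigma)-i$ swaps of the sweep have advanced $e$. These swaps and this request together cost at least $\Pos(e,\sigma)$, and different elements use different swaps and requests. Thus
\[
C/N^2\ \ge\ \sum_{e\in W}\Pos(e,\sigma)\ \ge\ |W|^2/2 .
\]
Each of the $m$ sets $\{v:(v,b)\in W\}$ is a hitting set. The smallest has size at most $|W|/m\le\sqrt{2C}/n$. If $C\le\rho\cdot\OPT$, this is at most $\sqrt{6\rho}\,s$.

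For every $\varepsilon>0$, it is NP-hard to approximate Hitting Set within $(1-\varepsilon)\ln z$ on instances of size $z$~\cite{DS14}. It is also NP-hard within $r-1-\varepsilon$ when all sets have size $r\ge3$~\cite{DGKR05}. Since $n\le z^2$, both consequences follow.
\end{proof}

We turn to the algorithms. Both start from the following relaxation of~\cite{FKNPS21}.

\begin{definition}[Fractional-MTF]
With $A^0=\pi^0$, choose doubly stochastic matrices $A^1,\ldots,A^T$ to
\[
\text{minimize }\ \sum_{t=1}^T\dfr(A^{t-1},A^t)\qquad\text{subject to }\ \sum_{e\in R_t}A^t_{e1}=1\ \text{ for all }t .
\]
The optimal value is denoted by $\LP$.
\end{definition}

With one auxiliary variable for each absolute value, this is a linear program of polynomial size.

\begin{lemma}\label{l:relax}
$\LP\le4(\OPT-T)$.
\end{lemma}

\begin{proof}
Let $\sigma^0=\pi^0,\sigma^1,\ldots,\sigma^T$ be an optimal solution of $\MM$. Let $\tau^0=\pi^0$, and for $t\ge1$ obtain $\tau^t$ from $\sigma^t$ by moving the element that covers $R_t$ to the front. The sequence $(\tau^t)$ is feasible for Fractional-MTF, and $\dkt(\tau^t,\sigma^t)=\sigma^t(R_t)-1$. The triangle inequality along $\tau^{t-1},\sigma^{t-1},\sigma^t,\tau^t$ gives
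\[
\sum_t\dkt(\tau^{t-1},\tau^t)\le\sum_t\dkt(\sigma^{t-1},\sigma^t)+2\sum_t\bigl(\sigma^t(R_t)-1\bigr)\le2(\OPT-T).
\]
Now apply~\eqref{e:frkt}.
\end{proof}

The first algorithm has a parameter $L\ge\max\{1,\ln n\}$. It draws one threshold for each element and keeps it for all rounds.

\begin{algorithm}[ht]
\caption{Randomized rounding~\cite{FKNPS21}}\label{a:rand}
\begin{algorithmic}[1]
\STATE Compute an optimal solution $A^0,\ldots,A^T$ of Fractional-MTF.
\STATE Draw $\alpha_e\in(0,1]$ uniformly and independently for each $e\in U$.
\STATE For a matrix $A$, define the \emph{index} of $e$ as $I_e^A=\min\{k: L\cdot A(e,k)\ge\alpha_e\}$. Let $\pi^A$ list the elements by increasing index, with ties broken by a fixed order on $U$.
\STATE Output $\pi^t=\pi^{A^t}$ for $t=1,\ldots,T$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:rand}
The expected cost of Algorithm~\ref{a:rand} is at most $16L^2\cdot\OPT$. With $L=\max\{1,\ln n\}$, it is an $O(\log^2n)$-approximation for $\MM$.
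\end{theorem}

The second algorithm is for $r$-bounded instances. The element $e_t$ that it picks exists because at most $r$ elements share the unit mass of the first column of $A^t$.

\begin{algorithm}[ht]
\caption{Greedy rounding~\cite{FKNPS21}}\label{a:greedy}
\begin{algorithmic}[1]
\STATE Compute an optimal solution $A^0,\ldots,A^T$ of Fractional-MTF.
\STATE For $t=1,\ldots,T$, pick any $e_t\in R_t$ with $A^t_{e_t1}\ge1/r$, and obtain $\pi^t$ from $\pi^{t-1}$ by moving $e_t$ to the front.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:greedy}
On $r$-bounded instances, the cost of Algorithm~\ref{a:greedy} is at most $16r^2\cdot\OPT$.
\end{theorem}

\section{Proof of Theorem~\ref{t:rand}}

The moving cost is controlled by the following lemma.

\begin{lemma}\label{l:moving}
For all doubly stochastic $A$ and $B$, we have $\E[\dkt(\pi^A,\pi^B)]\le4L^2\,\dfr(A,B)$.
\end{lemma}

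\begin{proof}
Let $J_e$ be the interval of integers with endpoints $I_e^A$ and $I_e^B$, and let $\delta_e=|I_e^A-I_e^B|$. Since $I_e^A\le k$ if and only if $\alpha_e\le L\cdot A(e,k)$, we have
\begin{align}
\sum_f\Pr[I_f^A=i]&\le\sum_f L\cdot A_{fi}=L\qquad\text{for every }i\text{, and likewise for }B,\label{e:load}\\
\sum_e\E[\delta_e]&=\sum_{e,k}\Pr[\text{exactly one of }I_e^A,I_e^B\text{ is at most }k]\le L\cdot\dfr(A,B).\label{e:shift}
\end{align}

Suppose that $\pi^A$ and $\pi^B$ order $e$ and $f$ differently, where $\delta_e\ge\delta_f$. Then $\delta_e\ge1$, as otherwise neither index changes. Also $J_e$ meets $J_f$, as otherwise the same element has the smaller index both times. Since $J_f$ is no longer than $J_e$, one of its endpoints $I_f^A,I_f^B$ lies in $J_e$. Therefore
\[
\dkt(\pi^A,\pi^B)\le\sum_{e:\,\delta_e\ge1}\ \sum_{i\in J_e}\ \sum_{f\ne e}\bigl(\one[I_f^A=i]+\one[I_f^B=i]\bigr).
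\]
To bound the contribution of $e$, condition on $\alpha_e$. This fixes $J_e$ and leaves the distribution of the other indices unchanged. By~\eqref{e:load}, the innermost sum has expectation at most $2L$. When $\delta_e\ge1$, we have $|J_e|=\delta_e+1\le2\delta_e$. So $e$ contributes at most $4L\,\E[\delta_e]$ in expectation, and~\eqref{e:shift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rand}]
The index of $e$ in $A^0$ is $\Pos(e,\pi^0)$, so $\pi^{A^0}=\pi^0$. By Lemma~\ref{l:moving}, the expected moving cost is at most $4L^2\cdot\LP$.

In round $t$, only elements of $R_t$ have mass in the first column, so only they can have index $1$. If some element has index $1$, then $\pi^t(R_t)=1$. The probability that none does is
\[
\prod_{e\in R_t}\max\{0,\,1-L\cdot A^t_{e1}\}\le\exp\Bigl(-L\sum_{e\in R_t}A^t_{e1}\Bigr)=\exp(-L)\le1/n .
\]
Hence $\E[\pi^t(R_t)]\le1+n\cdot(1/n)=2$. By Lemma~\ref{l:relax}, the expected total cost is at most $4L^2\cdot\LP+2T\le16L^2\cdot\OPT$.
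\end{proof}

\begin{remark}[Derandomization]\label{r:derand}
Take $n\ge2$ and $L=\lceil\ln n\rceil$. The proof bounds the expectation of
\[
G=\sum_t\Bigl(\dkt(\pi^{t-1},\pi^t)+1+n\cdot\one[\text{no element has index $1$ in }A^t]\Bigr),
\]
which is always at least the cost. The numbers $L\cdot A^t(e,k)$ cut $(0,1]$ into at most $nT+1$ intervals, and only the interval containing $\alpha_e$ matters. Each inversion depends on two thresholds, and each displayed indicator is a product of indicators that depend on one threshold each. So the expectation of $G$, given any subset of the thresholds, can be computed in polynomial time. Fixing the thresholds one by one, without increasing this expectation, gives a deterministic $16L^2$-approximation.
\end{remark}

\section{Proof of Theorem~\ref{t:greedy}}

For a permutation $\pi$ and a doubly stochastic matrix $A$, define
\[
\Phi(\pi,A)=\sum_{e\in U}\ \sum_{j=1}^{\Pos(e,\pi)-1}A\bigl(e,\lfloor j/2r\rfloor\bigr)\ \ge\ 0,
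\]
where $j/2r$ stands for $j/(2r)$. Thus an element contributes only if $A$ puts some of it about $2r$ times closer to the front than $\pi$ does.

\begin{lemma}\label{l:potential}
Let $\pi$ be a permutation and let $A,B$ be doubly stochastic.
\begin{enumerate}
\item[(i)] $\Phi(\pi,B)-\Phi(\pi,A)\le2r\cdot\dfr(A,B)$.
\item[(ii)] Suppose that $B_{e1}\ge1/r$, and that $\pi'$ is obtained from $\pi$ by moving $e$ from position $p$ to the front. Then $\Phi(\pi',B)-\Phi(\pi,B)\le2-p/2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because each $k$ equals $\lfloor j/2r\rfloor$ for at most $2r$ values of $j$.

In part (ii), the element $e$ loses all its terms. At least $p-2r$ of them have $j\ge2r$, and each of these is at least $B(e,1)\ge1/r$. An element $f$ at a position $j<p$ moves back by one and gains the single term $B(f,\lfloor j/2r\rfloor)$. No other term changes. The gains total at most
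\[
\sum_{f\in U}B\bigl(f,\lfloor p/2r\rfloor\bigr)=\lfloor p/2r\rfloor .
\]
So $\Phi$ changes by at most $p/2r-(p-2r)/r=2-p/2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:greedy}]
Let $p_t=\Pos(e_t,\pi^{t-1})$. Round $t$ costs exactly $p_t$, namely $p_t-1$ for moving and $1$ for covering. Changing first the matrix and then the permutation, Lemma~\ref{l:potential} gives
\[
\Phi(\pi^t,A^t)-\Phi(\pi^{t-1},A^{t-1})\le2r\cdot\dfr(A^{t-1},A^t)+2-p_t/2r .
\]
We have $\Phi(\pi^0,A^0)=0$, because $A^0(e,k)=0$ for $k<\Pos(e,\pi^0)$. Summing over $t$, and using $\Phi\ge0$ and Lemma~\ref{l:relax}, we obtain
\[
\sum_{t=1}^Tp_t\le4r^2\cdot\LP+4rT\le16r^2\cdot\OPT.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

Unless $\mathrm{P}=\mathrm{NP}$, the best deterministic polynomial-time ratio for $\MM$ is $\Theta(\log^2n)$ in general and $\Theta(r^2)$ on $r$-bounded instances. We have not tried to optimize the constants. Both rounding analyses apply to any feasible solution of Fractional-MTF, with its cost in place of $\LP$, and in round $t$ both rounding rules read only the current matrix. They can therefore be combined with an online fractional algorithm. Theorem~\ref{t:hardness} concerns efficient algorithms only, and does not decide whether an online algorithm with unlimited running time can be $o(r^2)$-competitive.

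\begin{thebibliography}{99}

\bibitem{BGK10}
N.~Bansal, A.~Gupta and R.~Krishnaswamy.
A constant factor approximation algorithm for generalized min-sum set cover.
In \emph{SODA}, 2010.

\bibitem{BBT23}
M.~Basiak, M.~Bienkowski and A.~Tatarczuk.
An improved deterministic algorithm for the online min-sum set cover problem.
In \emph{WAOA}, 2023. arXiv:2306.17755.

\bibitem{BM23}
M.~Bienkowski and M.~Mucha.
An improved algorithm for online min-sum set cover.
In \emph{AAAI}, 2023. arXiv:2209.04870.

\bibitem{DG77}
P.~Diaconis and R.~L.~Graham.
Spearman's footrule as a measure of disarray.
\emph{Journal of the Royal Statistical Society, Series B}, 39(2):262--268, 1977.

\bibitem{DGKR05}
I.~Dinur, V.~Guruswami, S.~Khot and O.~Regev.
A new multilayered PCP and the hardness of hypergraph vertex cover.
\emph{SIAM Journal on Computing}, 34(5):1129--1146, 2005.

\bibitem{DS14}
I.~Dinur and D.~Steurer.
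Analytical approach to parallel repetition.
In \emph{STOC}, 2014. arXiv:1305.1979.

\bibitem{FLT04}
U.~Feige, L.~Lov\'asz and P.~Tetali.
Approximating min sum set cover.
\emph{Algorithmica}, 40(4):219--234, 2004.

\bibitem{FKKSV20}
D.~Fotakis, L.~Kavouras, G.~Koumoutsos, S.~Skoulakis and M.~Vardas.
The online min-sum set cover problem.
In \emph{ICALP}, 2020. arXiv:2003.02161.

\bibitem{FKNPS21}
D.~Fotakis, P.~Kostopanagiotis, V.~Nakos, G.~Piliouras and S.~Skoulakis.
On the approximability of multistage min-sum set cover.
In \emph{ICALP}, 2021. arXiv:2107.13344.

\bibitem{SW11}
M.~Skutella and D.~P.~Williamson.
A note on the generalized min-sum set cover problem.
\emph{Operations Research Letters}, 39(6):433--436, 2011. arXiv:1107.2033.

\bibitem{ST85}
D.~D.~Sleator and R.~E.~Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Communications of the ACM}, 28(2):202--208, 1985.

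\end{thebibliography}

\end{document}
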